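\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ab}{\mathfrak a}
\newcommand{\Mt}{\widetilde M}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Nontaut transverse K\"ahler foliations]{Nontaut transverse K\"ahler foliations of complex codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
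We determine the structure and the basic Hodge numbers of all nontaut transverse K\"ahler foliations of complex codimension two on closed manifolds. There are five types. One of them, governed by infinite convex polygons, has compact leaves and positive basic Euler characteristic, and it occurs already for flows on $5$-manifolds. It follows that in complex codimension two the basic Fr\"olicher spectral sequence degenerates at $E_1$, whether or not the foliation is taut. We prove the same for transversely toric foliations of any codimension, and we show that the basic de Rham algebra of a transverse K\"ahler foliation need not be formal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a foliation of a closed connected manifold $M$. It is a transverse K\"ahler foliation of complex codimension $n$ if its local leaf spaces are K\"ahler manifolds of dimension $n$ and its holonomy consists of holomorphic isometries. The forms that descend to the local leaf spaces are called basic. Their de Rham and Dolbeault cohomology groups $H^j_B(\F)$ and $H^{p,q}_B(\F)$ have finite dimensions $h^j$ and $h^{p,q}$, and we put $h(x,y)=\sum h^{p,q}x^py^q$.

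The basic component $\kappa_B$ of the mean curvature form is closed. Its class, the \'Alvarez class, vanishes exactly when $\F$ is taut, that is, when the leaves are minimal for some metric \cite{Al}. In the taut case El Kacimi \cite{EK} showed that classical Hodge theory carries over to basic cohomology. Jung and Richardson \cite{JR} showed that the Hard Lefschetz Theorem fails in every nontaut case. They also computed that Carri\`ere's flow \cite{Ca} has $h(x,y)=1+y$, so that Hodge symmetry and Serre duality fail, while the identity
\begin{equation}\label{deg}
h^j=\sum_{p+q=j}h^{p,q}
\end{equation}
survives. Their work leaves three questions.
\begin{enumerate}
\item Which nontaut transverse K\"ahler foliations exist, and what are their Hodge numbers?
\item Does \eqref{deg} always hold? Equivalently, does the basic Fr\"olicher spectral sequence always degenerate at $E_1$?
\item Is the basic de Rham algebra always formal?
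\end{enumerate}

We answer the first two questions in complex codimension two, with no assumption on the curvature, the leaves or the holonomy. Theorem \ref{main} states that a nontaut foliation of this codimension satisfies \eqref{deg} and has one of the following types.
\begin{center}
\begin{tabular}{lll}
type & defining property & $h(x,y)$\\ \hline
I & positive Hamiltonian, $\Delta=\chi$ & $(1+y)(1+gx+gy+xy)$, $g\ge0$\\
II & positive Hamiltonian, $\Delta=\chi^2$ & $1+y$\\
III & toric over a quadrant & $(1+y)^2$ or $1+y$\\
IV & toric over a parabolic region & $(1+y)(1+xy)$\\
V & toric over an infinite polygon & $1+y+e\,xy$, $e\ge1$
\end{tabular}
\end{center}
The Hamiltonians are those of Molino's transverse Killing fields, $\chi$ is the monodromy of the Hamiltonian, and $\log\Delta$ gives the periods of the \'Alvarez class. Every type and every listed polynomial occurs. Types I--IV have examples with homogeneous transverse models: the product of the upper half-plane with a curve, the ball, the bidisc and the Jacobi half-space. Type V appears to be new. Its position is similar to that of Kato surfaces in Kodaira's class VII: a nonzero basic Euler characteristic forces this very explicit structure (Corollary \ref{euler}). The answer to the third question is negative.

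The sections are arranged as follows. In Section \ref{molino} we recall the Molino algebra and show that in complex codimension two it contains either an invariant Lagrangian plane or a distinguished invariant line. Section \ref{toric} treats the toric case in every codimension. There the basic Dolbeault algebra is isomorphic to the basic de Rham algebra (Theorem \ref{phi}), and the moment image is convex (Theorem \ref{convex}). In Section \ref{positive} we compute the Hodge numbers in the presence of a positive Hamiltonian, and in Section \ref{existence} we prove that the distinguished line always provides one. Section \ref{planar} lists the planar moment images, and Section \ref{diamond} assembles the main theorem. Section \ref{examples} contains the examples, including a nonformal one of complex codimension four. We do not know whether \eqref{deg} holds for all nontoric foliations of complex codimension at least three.

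A twisted form of basic cohomology has the usual K\"ahler properties without tautness \cite{HR,Ju}, but it does not compute $H^*_B(\F)$. Structure theorems under assumptions on the transverse Ricci curvature were obtained in \cite{To,CT}. The use of abelian ideals comes from the theory of homogeneous K\"ahler manifolds; see \cite{DN}. Convexity for global torus actions on foliated manifolds is proved in \cite{Is,LS}. Our moment maps have monodromy and are not proper, and we adapt instead Shima's argument for Hessian manifolds \cite{Sh}. The open planar domains that arise are familiar from Kuiper's work on affine surfaces \cite{Ku}. The integral formulas of Sections \ref{positive} and \ref{existence} are twisted versions of the Duistermaat--Heckman formula \cite{DH}, and one step depends on the classification of transversely holomorphic flows by Brunella and Ghys \cite{Br,Gh}. The construction of type V combines nonrational toric geometry \cite{Pr} with infinite fans invariant under units, as in \cite{Sa,BO}.

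\section{Properties of the Molino algebra}\label{molino}

Let $J$ be the transverse complex structure and $\omega=\langle J\cdot,\cdot\rangle$ the transverse K\"ahler form. Let $\Mt$ be the universal cover of $M$, with deck group $\Pi$. A tensor $\beta$ on $\Mt$ has \emph{weight} $\rho$, a character of $\Pi$, if $\gamma^*\beta=\rho(\gamma)\beta$ for all $\gamma\in\Pi$.

We use the following facts from \cite[Chapters 5, 6 and Appendix D]{Mo}. The sections of Molino's commuting sheaf over $\Mt$ form a finite-dimensional Lie algebra $\g$ of transverse Killing fields, on which $\Pi$ acts by pullback. On a suitable small transversal at a point $x$, the closure of the holonomy pseudogroup of $\F$ is generated by the local flows of $\g$ and by a compact group $K_x$ of isometries fixing $x$. The Lie algebra of $K_x$ is $\{X\in\g:X(x)=0\}$, and the orbits of this pseudogroup are the traces of the leaf closures. Consequently $\g$ preserves every basic tensor of $M$, in particular $J$ and $\omega$, and every $\Pi$-invariant subspace of $\g$ is an ideal.

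Each $X\in\g$ has a \emph{Hamiltonian}, a basic function $\mu$ on $\Mt$ with $d\mu=-X\lrcorner\,\omega$. For $Y\in\g$, the function $Y\mu=\omega(Y,X)$ is a Hamiltonian of $[Y,X]$. In particular, it is constant when $X$ and $Y$ commute. Put
\[
\Delta(\gamma)=\left|\det(\gamma^*|_\g)\right|.
\]

\begin{proposition}[\cite{Al2,Se,Do}]\label{stokes}
The periods of the \'Alvarez class are given by $\log\Delta$, so $\F$ is taut if and only if $\Delta=1$. There is a form $\Xi$ of weight $\Delta$ on $\Mt$, positive on the leaves, such that $d(\beta\wedge\Xi)=d\beta\wedge\Xi$ for every basic form $\beta$ of degree $2n-1$.
\end{proposition}

Indeed, for a metric with basic mean curvature $\kappa=df$ on $\Mt$, take $\Xi$ to be $e^f$ times the leafwise volume form and apply Rummler's formula. If the leaves are not orientable, $\Xi$ is twisted by their orientation. For a basic $2n$-form $\beta$ of weight $\Delta^{-1}$ we write $\int\beta=\int_M\beta\wedge\Xi$. Stokes' theorem holds for this integral, also on saturated domains with boundary.

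We also use the Hodge theory of \cite{EK}. If $E$ is a foliated holomorphic bundle with a holonomy-invariant Hermitian metric, then its basic Dolbeault groups $H^q(E)$ are finite-dimensional and are represented by harmonic forms. The index is unchanged by perturbations of order zero. The star operator gives Serre duality in the form
\begin{equation}\label{serre}
H^q(E)^*\cong H^{n-q}(E^*\otimes K\otimes\Delta^{-1}),
\end{equation}
where $K$ is the transverse canonical bundle and the last factor prescribes the weight.

\begin{lemma}\label{nil}
Let $\n$ be the nilradical of $\g$. Then $\Delta(\gamma)=|\det(\gamma^*|_\n)|$. An element of $\n$ that has a zero is central in $\g$, and $\n$ acts locally freely at some point.
\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the radical. Derivations of $\g$ map $\mathfrak r$ into $\n$ \cite[III.6]{Ja}, and $\operatorname{Aut}\g$ has finitely many components, so it acts on $\mathfrak r/\n$ through a finite group. On $\g/\mathfrak r$ it preserves the Killing form. This proves the first statement.

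If $X(x)=0$, then $\operatorname{ad}X$ is skew for the inner product on $\g$ given by $1$-jets at $x$. If $X\in\n$, it is also nilpotent, hence zero. It remains to see that an abelian algebra of Killing fields acts locally freely wherever its orbit dimension is maximal. Suppose $X\ne0$ vanishes at such a point. Then $\nabla X$ is nonzero, skew, and zero on the tangent space of the orbit. So some $\nabla_vX\neq0$ is normal to the orbit, and the orbit dimension increases in the direction $v$, a contradiction.
\end{proof}

We call $\F$ \emph{toric} if $\g$ has a $\Pi$-invariant subspace $\ab$ of dimension $n$ on which $\omega$ vanishes identically. Such a subspace is an abelian ideal.

\begin{proposition}\label{cases}
Suppose that $n=2$ and that $\F$ is neither taut nor toric. Then there is a nonzero $X\in\g$, with Hamiltonian $\mu$, and a positive character $\chi\ne1$ such that $\gamma^*X=\pm\chi(\gamma)X$ and $\Delta\in\{\chi,\chi^2\}$. Moreover, one of the following holds.
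\begin{enumerate}
\item A $\Pi$-invariant subalgebra $\mathfrak k\subset\g$ annihilates $\mu$ and has a $3$-dimensional orbit.
\item $\g=\R Z+\R X$ with $[Z,X]=X$, and $\Delta=\chi$.
\item $\g=\R X$, and $\Delta=\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{nil}, $1\le\dim\n\le4$. If $X_1,\dots,X_4$ is a basis of $\n$, the function $\omega^2(X_1,\dots,X_4)$ is $\n$-invariant, because $\n$ is unimodular. It is therefore locally constant where it is nonzero, so it is a nonzero constant, and $\Delta=1$. If $\dim\n=2$, then $\n$ is abelian and $\omega|_\n$ is constant. Either it is zero and $\F$ is toric, or $\Delta=1$.

Let $\dim\n=3$. If $\n$ is abelian, $\omega|_\n$ is a constant invariant form of rank two. If $X$ spans its kernel, then $\Delta=\chi$ and (1) holds with $\mathfrak k=\n$. Otherwise $\n$ is the Heisenberg algebra. Let $X$ span its center; then $\Delta=\chi^2$, and $Y\mapsto\omega(Y,X)$ is a linear form on $\n$. If this form were nonzero, its kernel would make $\F$ toric. So (1) holds with $\mathfrak k=\n$.

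Finally let $\n=\R X$, so that $\Delta=\chi$, and let $\mathfrak k$ be the centralizer of $X$. Since $[\g,\mathfrak r]\subset\n$, the ideal $\mathfrak k\cap\mathfrak r$ is nilpotent. Hence $\mathfrak k=\R X\oplus\mathfrak s$ with $\mathfrak s$ semisimple. The constants $Y\mu$ define a character of $\mathfrak s$, so $\mathfrak k\mu=0$. If all orbits of $\mathfrak k$ have dimension at most two, then $\omega$ vanishes on them wherever $X\ne0$, and so $\mathfrak k$ is abelian. Thus either (1) holds or $\mathfrak s=0$. As $\dim\g/\mathfrak k\le1$, the latter gives (2) or (3).
\end{proof}

\section{Transversely toric foliations}\label{toric}

In this section $n$ is arbitrary and $\F$ is toric. Hamiltonians of $\ab$ define a moment map $\mu:\Mt\to\ab^*$, equivariant for an affine action of $\Pi$.

We recall the local model; compare \cite{Gu}. Suppose that the isotropy algebra of $\ab$ at $x$ has dimension $k$. It acts faithfully on the orthogonal complement of $\ab(x)+J\ab(x)$, which has complex dimension $k$. Linearizing this torus action, we obtain transverse holomorphic coordinates $z_1,\dots,z_k,w_{k+1},\dots,w_n$ in which $\ab$ is spanned by the rotations of the $z_j$ and the real translations of the $w_j$. The Hamiltonians $\ell_j$ of the rotations, normalized to vanish at $x$, are positive multiples of $|z_j|^2$. The map $\mu$ identifies the local orbit space with a neighborhood of $\mu(x)$ in the cone $\{\ell_1,\dots,\ell_k\ge0\}$. The Legendre transform $\phi$ of an invariant K\"ahler potential is continuous and convex on this neighborhood. In the interior, its Hessian is the inverse of the Gram matrix of $\ab$.

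\begin{theorem}\label{phi}
If $\F$ is toric, there is an automorphism $\Phi$ of the graded algebra of complex basic forms such that $\Phi\db=d\Phi$. In particular, the basic Fr\"olicher spectral sequence degenerates at $E_1$.
\end{theorem}

\begin{proof}
On the dense open set where $\ab$ acts locally freely, let $\zeta^j=dx^j+i\,dy^j$ be the closed holomorphic forms dual to a basis of $\ab$. An $\ab$-invariant basic form is a sum of terms $f(y)\,\zeta^I\wedge\bar\zeta^J$. Let $\Phi$ be the pointwise algebra automorphism with
\[
\Phi(\zeta^j)=\zeta^j,\qquad \Phi(\bar\zeta^j)=\bar\zeta^j-\zeta^j .
\]
It does not depend on the basis, so it commutes with $\Pi$. Since
\[
\db f=\tfrac i2\sum f_{y^j}\bar\zeta^j,\qquad df=\tfrac i2\sum f_{y^j}(\bar\zeta^j-\zeta^j),
\]
we have $\Phi\db=d\Phi$ on invariant forms.

In the local model, $\Phi^{\pm1}(d\bar z_j)=d\bar z_j\pm(\bar z_j/z_j)\,dz_j$. The singular term disappears from a monomial that contains $dz_j$. If a monomial of a smooth invariant form contains $d\bar z_j$ but not $dz_j$, its coefficient transforms like $z_j$ under rotation of $z_j$, and is therefore $z_j$ times a smooth function. Applying this for each $j$ shows that $\Phi$ and $\Phi^{-1}$ preserve smoothness. Thus the two cohomologies are isomorphic, which gives \eqref{deg}.
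\end{proof}

\begin{theorem}\label{convex}
If $\F$ is toric, then $P=\mu(\Mt)$ is convex, the fibers of $\mu$ are connected, and near each of its points $P$ is the cone of the local model. The closure $\Gamma$ of the image of $\Pi$ in the affine group of $\ab^*$ acts properly and cocompactly on $P$. There is a continuous convex function $\phi$ on $P$, with positive definite Hessian in the interior, such that $\phi\circ\gamma-\phi$ is affine for all $\gamma\in\Gamma$.
\end{theorem}

\begin{proof}
Together, $\F$ and $\ab$ span a singular Riemannian foliation of $\Mt$. By the local model, its leaves are the components of the fibers of $\mu$, so they are closed. The leaf space $S$ is therefore a proper metric space, on which $\Pi$ acts isometrically and cocompactly. The map $\mu$ identifies $S$ locally with the cones above; let $S^\circ$ be its interior. The local functions $\phi$ differ by affine functions of $\mu$. Since $\Mt$ is simply connected, they patch to a function on $S$.

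For $s\in S$, let $\|\cdot\|_s$ be the norm on $\ab^*$ dual to $|X|+|\nabla X|$ at $s$. On $S^\circ$ we have $\operatorname{Hess}\phi(v,v)\ge\|v\|_s^2$. By cocompactness there is $\epsilon>0$ such that each $s$ has a neighborhood that $\mu$ maps homeomorphically onto the intersection of a closed convex cone with the $\|\cdot\|_s$-ball of radius $\epsilon$ about $\mu(s)$.

Call a path $c$ in $S$ a segment if $\mu\circ c$ is affine. Suppose that a segment $c:[0,T)\to S^\circ$ with velocity $v$ has no limit in $S$. Then $(T-t)\|v\|_{c(t)}\ge\epsilon$, so $(\phi\circ c)''\ge\epsilon^2(T-t)^{-2}$, and
\begin{equation}\label{barrier}
\phi(c(t))\to\infty\quad\text{as }t\to T.
\end{equation}

Fix $s_0\in S^\circ$. A segment starting at $s_0$ cannot meet a face before its endpoint. The set of endpoints of such segments is open, by the local model. It is also closed. Indeed, let $c_k:[0,1]\to S$ be segments from $s_0$ with $c_k(1)\to s$. By convexity, $\phi$ is uniformly bounded above on them. They converge to a segment $c$ for as long as the latter is defined, so \eqref{barrier} cannot occur for $c$. Nor can $c$ reach a face at a time $T<1$, because the $c_k$ would then cross that face. Hence $c$ is defined on $[0,1]$ and ends at $s$.

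So every point of $S$ is joined by a segment to every point of $S^\circ$. It follows that $\mu$ is injective on $S$, that $\mu(S^\circ)$ is convex, and that each local inequality $\ell_j\ge0$ holds on all of $P$. Thus $S\cong P$. By \eqref{barrier}, $P$ is the set on which the lower semicontinuous extension of $\phi$ is finite, so $P$ is convex. Finally, by the Arzel\`a--Ascoli theorem, $\Gamma$ is also the closure of $\Pi$ in the isometry group of $S$. Hence it acts properly.
\end{proof}

\begin{remark}\label{eigen}
The algebra $\g$ acts on $\ab^*$ by affine vector fields. An element of the kernel is tangent to the orbits of $\ab$. Its coefficients in a basis of $\ab$ are real and holomorphic, hence constant. So $\g/\ab$ embeds equivariantly in the affine Lie algebra of $\ab^*$. It follows that $\Delta(\gamma)$ is a product of integer powers of the moduli of the eigenvalues of the linear part of $\gamma$. On a triangular subgroup, $\Delta$ is a fixed monomial in the moduli of the diagonal characters.
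\end{remark}

\section{Case of a positive Hamiltonian}\label{positive}

From now on $n=2$. Let $X\in\g$ have Hamiltonian $\mu$. Where $X\ne0$, put
\[
u=|X|^{-2},\qquad\alpha=uX^\flat .
\]
Call a basic form \emph{horizontal} if it is annihilated by $X\lrcorner$. The forms $d\mu$, $d\alpha$ and $\omega-d\mu\wedge\alpha$ are horizontal, and horizontal $4$-forms vanish. Hence
\begin{equation}\label{ids}
d\mu\wedge\alpha\wedge\omega=\tfrac12\omega^2,\qquad
d(\alpha\wedge\omega)=d\mu\wedge\alpha\wedge d\alpha=d(\mu\,\alpha\wedge d\alpha).
\end{equation}
We call $\mu$ a \emph{positive Hamiltonian} of weight $\chi$ if $X$ has no zeros, $\mu>0$, and $\gamma^*\mu=\chi(\gamma)\mu$ for all $\gamma$. Then $\chi\ne1$, since otherwise $\mu$ would have a critical point on $M$.

\begin{theorem}\label{cone}
Suppose that there is a positive Hamiltonian of weight $\chi$ and that $\Delta=\chi^{1+w}$ for some real $w$. Then $w=0$ or $w=1$, and \eqref{deg} holds. If $w=0$, then $h(x,y)=(1+y)(1+gx+gy+xy)$ for some $g\ge0$. If $w=1$, then $h(x,y)=1+y$.
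\end{theorem}

\begin{proof}
The form $\alpha$ has weight $\chi^{-1}$. By \eqref{ids},
\[
d\left(\mu^{-w}\alpha\wedge\big((1-w)\omega-\mu\,d\alpha\big)\right)=-\tfrac12w(1-w)\mu^{-w-1}\omega^2 .
\]
Both sides have weight $\Delta^{-1}$, so integration gives $w(1-w)=0$.

Let $\cN$ be the line bundle of $(1,0)$-covectors that annihilate $X$. Write $\cO_s$ and $\cN_s$ for the trivial bundle and for $\cN$, with sections of weight $\chi^s$. Contraction with $X$ gives
\begin{equation}\label{seq}
0\to\cN_0\to\Omega^1\to\cO_1\to0,\qquad K\cong\cN_1 ,
\end{equation}
and \eqref{serre} becomes
\begin{equation}\label{dual}
H^q(\cO_s)^*\cong H^{2-q}(\cN_{-w-s}).
\end{equation}
Basic tensors of weight $\chi^s$ are $X$-invariant, as one sees by dividing them by $\mu^s$.

Let $\sigma\in H^0(\cN_s)$. The $(2,0)$-form $d\sigma$ is horizontal, hence zero. Stokes' theorem for $\mu^{-w-2s}\alpha\wedge\sigma\wedge\bar\sigma$ gives
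\[
(w+2s)\int\mu^{-w-2s-1}d\mu\wedge\alpha\wedge i\sigma\wedge\bar\sigma=0 .
\]
The integrand is positive where $\sigma\neq0$. So $H^0(\cN_s)=0$ unless $s=-w/2$. If $f\in H^0(\cO_s)$, Stokes' theorem for $\mu^{-w-2s-1}f\,d\mu\wedge\alpha\wedge d\bar f$ shows in the same way that $df=0$. So $H^0(\cO_0)=\C$, and $H^0(\cO_s)=0$ for $s\ne0$.

Next we show that $\cO_s$ has index zero, using Witten's deformation \cite{Wi}. Put $t=\log\mu$. Division by $\mu^s$ identifies the Dolbeault complex of $\cO_s$ with the basic $(0,q)$-forms on $M$, with differential $\db+s\,\db t\wedge$. The index is therefore independent of $s$. The associated Dirac operator is $D+sc$, where $c$ is the sum of $\db t\wedge$ and its adjoint, and
\[
(D+sc)^2=D^2+s(Dc+cD)+s^2|\db t|^2 .
\]
Up to terms of order zero, $Dc+cD$ is a constant times the covariant derivative along $J\nabla t=X/\mu$. On $X$-invariant forms this derivative has order zero. Since $|\db t|$ is bounded away from zero, $D+sc$ is invertible for large $s$. Thus every $\cO_s$ has index zero, and by \eqref{dual} so does every $\cN_s$.

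The groups $H^0$ now determine all the others. The bundles $\cO_1$ and $\cN_1$ have no cohomology, so by \eqref{seq}
\[
H^{0,q}_B=H^q(\cO_0),\qquad H^{1,q}_B=H^q(\cN_0),\qquad H_B^{2,q}=0 .
\]
If $w=1$, the dimensions for $q=0,1,2$ are $1,1,0$ for $\cO_0$ and $0,0,0$ for $\cN_0$. Only one column of the spectral sequence is nonzero, so it degenerates. If $w=0$ and $g=\dim H^0(\cN_0)$, the dimensions are $1,g+1,g$ and $g,g+1,1$.

To prove degeneration for $w=0$, it suffices to show that $H^{0,q}_B$ is spanned by $(0,q)$-components of closed forms. For $0\ne\sigma\in H^0(\cN_0)$, the pairing \eqref{dual} of $\db t\wedge\bar\sigma$ with $\sigma$ is a nonzero multiple of $\int dt\wedge\alpha\wedge i\sigma\wedge\bar\sigma>0$. So the forms $\db t\wedge\bar\sigma$ span $H_B^{0,2}$. If $a\,\db t+\bar\sigma$ is $\db$-exact, multiplication by $\db t$ shows that $\sigma=0$. If $\db t=\db f$ with $f$ basic, then $\mu e^{-f}$ is a nonzero element of $H^0(\cO_1)$, which is impossible. So $\db t$ and the forms $\bar\sigma$ span $H^{0,1}_B$. All these classes come from the closed forms $dt$, $\bar\sigma$ and $dt\wedge\bar\sigma$.
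\end{proof}

\section{Existence of positive Hamiltonians}\label{existence}

\begin{theorem}\label{exist}
In each case of Proposition \ref{cases}, one of $\pm X$ has a positive Hamiltonian of weight $\chi$.
\end{theorem}

It is enough to prove that $X$ has no zeros and that the interval $\mu(\Mt)$ is an open half-line. Indeed, $\Pi$ then fixes the endpoint, which we take as origin.

\begin{proof}[Proof in case \textup{(1)}]
Together, $\F$ and $\mathfrak k$ span a singular Riemannian foliation of $\Mt$ whose regular leaves are hypersurfaces. The zero set of $X$ is saturated and has codimension at least two, so $d\mu\ne0$ along these hypersurfaces. They are thus open in level sets of $\mu$, and hence closed. The space $S$ of leaf closures is a complete connected one-dimensional manifold, and the singular leaves lie over its boundary. Since $\mu$ is locally injective on $S$, the space $S$ is an interval and $\mu$ embeds it in $\R$.

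An element $\gamma$ with $\chi(\gamma)\ne1$ acts on $S$ as an isometry of infinite order. So $S$ is a line, $\gamma$ is a translation of it, and $X$ has no zeros. The open interval $\mu(S)$ is invariant under an affine map of slope $\pm\chi(\gamma)$ and omits its fixed point. It is therefore a half-line.
\end{proof}

In cases (2) and (3) we pass to a cover of degree at most two, so that $X$ has weight $\chi=\Delta$. At a zero of $X$, let $ia_1,ia_2$ be the eigenvalues of $\nabla X$. We call the zero a \emph{saddle} if $a_1a_2<0$. At any other zero, $\mu$ has a Morse--Bott local extremum.

In case (2), $X$ is not central, so it has no zeros by Lemma \ref{nil}. In case (3), the saddles lie over finitely many compact leaves. Let $T_r$ be the boundary of the tube of radius $r$ about one of them, $p$. On a small transverse sphere, the integral of $\alpha\wedge d\alpha$ tends to $4\pi^2/(a_1a_2)<0$. Hence for a basic function $f$ of weight $\chi$,
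\begin{equation}\label{residue}
\lim_{r\to0}\int_{T_r}f\,\alpha\wedge d\alpha\wedge\Xi=c_pf(p),\qquad c_p<0 .
\end{equation}
Basic $3$-forms of size $O(r^{-2})$ contribute nothing to such a limit.

\begin{lemma}\label{radiant}
Suppose that all zeros of $X$ are saddles and that $\mu$ has weight $\chi$. Then neither $X$ nor $\mu$ has a zero.
\end{lemma}

\begin{proof}
By \eqref{ids}, the form $\Theta=\alpha\wedge(\omega-\mu\,d\alpha)$ is closed, and it has weight $\Delta^{-1}$. Apply Stokes' theorem to the region $\{\mu>0\}$ of $M$, with tubes about the saddles removed. Near a saddle with $\mu=0$ we have $\Theta=O(r^{-1})$. Orient the regular part $\Sigma$ of $\{\mu=0\}$ by $\alpha\wedge\omega$, which is opposite to its boundary orientation. Using \eqref{residue}, we obtain
\[
0=-\int_\Sigma\alpha\wedge\omega\wedge\Xi+\sum_{\mu(p)>0}c_p\,\mu(p).
\]
No term on the right is positive. So $\Sigma$ is empty, and there are no saddles with $\mu>0$. As $\mu$ has no local extrema, it cannot vanish if $\Sigma$ is empty. Replacing $X$ by $-X$ excludes the saddles with $\mu<0$.
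\end{proof}

In case (2), the Hamiltonian $\omega(Z,X)$ has weight $\chi$, because $\gamma^*Z\in Z+\R X$. So Lemma \ref{radiant} proves the theorem in that case. For case (3) we need one more lemma.

\begin{lemma}\label{BG}
Let $N$ be a closed connected $3$-manifold with charts $(\xi,z)$ in $\R\times\C$ and transition maps $(a\xi+b,f(z))$, where $a>0$ and $f$ is holomorphic. Suppose that the affine holonomy group of $\xi$ is not abelian. Then there is a map $\tau$ from $\widetilde N$ to the upper half-plane, locally an injective holomorphic function of $z$, such that
\[
\gamma^*\tau=a(\gamma)^{-1}\tau+b'(\gamma),\qquad b'(\gamma)\in\R,
\]
where $a(\gamma)$ is the linear holonomy of $\xi$. In particular, no closed surface is transverse to the curves $z=\mathrm{const}$.
\end{lemma}

\begin{proof}
The curves $z=\mathrm{const}$ form an oriented transversely holomorphic flow. By \cite{Br,Gh}, it is a Seifert fibration, or it is the strong stable foliation of the suspension of a hyperbolic matrix $A\in SL_2(\Z)$, or $N$ is finitely covered by $T^3$, $S^2\times S^1$ or $S^3$. A nonabelian group of increasing affine maps is not virtually abelian and has trivial center. This excludes the last alternative. It also excludes the first, since a generic fiber is central in $\pi_1N$ and $\xi$ increases along it.

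Thus $\pi_1N=\Z^2\rtimes_A\Z$, and this group acts freely on the orbit space of the lifted flow, which is a plane with a complex structure. The group is not abelian, so the plane is the upper half-plane. The group is solvable and not virtually abelian, so we may assume that it acts by real affine maps. This defines $\tau$.

On both $\xi$ and $\tau$, the subgroup $\Z^2$ acts by nontrivial translations. The two resulting homomorphisms $\Z^2\to\R$ are eigenvectors of $A$, and the eigenvalues are the multipliers of a generator of $\Z$ on $\xi$ and on $\tau$. If the eigenvalues were equal, $\Z^2$ would act nondiscretely on $(\xi,\tau)$. But $(\xi,\tau)$ is an open embedding of $\widetilde N$. So the multipliers are reciprocal.

Finally, $d\operatorname{Re}\tau/\operatorname{Im}\tau$ descends to $N$, and its differential is a transverse area form. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} in case \textup{(3)}]
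Let $Y\subset M$ be a component of the zero set along which $\mu$ has a local extremum. Continuation along a loop in $Y$ preserves $|\nabla X|$ and the value of $\mu$, so $\mu$ has a single-valued branch near $Y$. Remove from $M$ a small tube $\{|\mu-\mu(Y)|<\epsilon\}$ about each such $Y$. Let $N$ be the space of leaf closures of what remains. It is compact and connected, and we give it charts as in Lemma \ref{BG}, with $\xi=\mu$.

Each $K_x$ preserves $X$ and $\mu$. If $X(x)\neq0$, then $K_x$ is finite. Choose a local holomorphic first integral $z_0$ of $X$, with $dz_0\ne0$, on which $K_x$ acts by the $k$-th roots of unity. Then $(\mu,z_0^k)$ is a chart.

At a saddle, linearize $K_x$ holomorphically. It commutes with $X$, so it is a closed one-dimensional subgroup of the diagonal torus. Hence it is the kernel of a character $z=z_1^kz_2^l$ with $k,l>0$. The quotient $\C^2/K_x$ is a topological $3$-manifold. In a small polydisc, the fibers of $z$ modulo $K_x$ are arcs; for $z=0$ the arc consists of the two axes. The function $\mu$ is strictly monotone on each arc, since its gradient $-JX$ is tangent to it. By invariance of domain, $(\mu,z)$ is a chart.

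The transition maps have the required form away from the images of the axes, and hence everywhere by continuity. Thus $N$ is a compact $3$-manifold, with $\xi$ locally constant on its boundary. The sets $Y$ have codimension at least two, so the affine holonomy of $N$ contains that of $M$. In particular it contains an element $\gamma$ with $\chi(\gamma)\ne1$.

Suppose that $\partial N\neq\emptyset$. Choose $\epsilon$ so that the value $c$ of $\xi$ on some component of $\partial\widetilde N$ is not the fixed point of $\gamma$. Form the double of $N$, using $-\xi$ on the second copy. Its holonomy contains $\gamma$ and the conjugate of $\gamma$ by the reflection in $c$. These have different fixed points, so they do not commute. But $\partial N$ is a closed transverse surface in the double, contrary to Lemma \ref{BG}. Hence $N$ is closed, and all zeros of $X$ are saddles.

If the affine holonomy is abelian, it has a common fixed point, and Lemma \ref{radiant} finishes the proof. Suppose it is not. Pull back $\tau$ from Lemma \ref{BG} to $\Mt$, where it is a basic holomorphic function with $X\tau=0$. The function $f=1/\operatorname{Im}\tau$ is positive of weight $\chi$. With $d^c=i(\db-\partial)$, the form $dd^cf$ is a positive multiple of $i\,d\tau\wedge d\bar\tau$.

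The form $\zeta=\alpha-iu\,d\mu$ has type $(1,0)$, so $\partial f\wedge d\zeta$ has no component of type $(1,2)$. This $3$-form is horizontal, so where $d\tau\ne0$ it is a multiple of $d\mu\wedge d\tau\wedge d\bar\tau$, which does have such a component. Hence $\partial f\wedge d\zeta=0$. Taking real parts gives $df\wedge d\alpha=du\wedge d^cf\wedge d\mu$. Therefore the form
\[
\Psi=\alpha\wedge\left(f\,d\alpha-u\,d^cf\wedge d\mu\right),
\]
of weight $\Delta^{-1}$, satisfies
\[
d\Psi=-u\,dd^cf\wedge d\mu\wedge\alpha .
\]
This is nonpositive and not identically zero. Near a saddle, the second term of $\Psi$ is $O(r^{-2})$. So Stokes' theorem and \eqref{residue} give $\int d\Psi=-\sum c_pf(p)\ge0$, a contradiction.
\end{proof}

\section{Planar moment images}\label{planar}

Let $\F$ be toric and nontaut, with $n=2$, and let $P$, $\Gamma$, $\phi$ be as in Theorem \ref{convex}. By Remark \ref{eigen}, some element of $\Gamma$ has an eigenvalue of modulus different from one.

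Let $\partial P$ be the set of boundary points that belong to $P$. Each edge $F\subset\partial P$ has an affine equation $\ell_F$, normalized as in the local model, and $\Gamma$ permutes these functions. The edges form a locally finite family, and so do the components of $\partial P$. Hence the stabilizer of an edge or of a component acts cocompactly on it.

We call $P$ an \emph{infinite polygon} if $\partial P$ consists of two bi-infinite chains of compact edges, and $\Gamma$ has a cyclic subgroup of finite index whose generator is linear and expanding for some choice of origin. Expanding means that both eigenvalues have modulus greater than one.

\begin{proposition}\label{list}
Either Theorem \ref{cone} applies, or in suitable affine coordinates $P$ is the quadrant $\{\xi_1,\xi_2>0\}$, the parabolic region $\{\xi_1>\xi_2^2\}$, or an infinite polygon. In the parabolic case, $\Gamma$ contains the group $U$ of all maps $(\xi_1+2b\xi_2+b^2,\ \xi_2+b)$.
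\end{proposition}

\begin{proof}
\emph{Step 1: $P$ has a vertex.} The stabilizer of a vertex is finite, so $\Gamma$ is discrete. An edge ending at a vertex has finite stabilizer, so it is compact. If $P$ were a compact polygon, $\Gamma$ would be finite. So a component $C$ of $\partial P$ containing a vertex is a bi-infinite chain, and some $\gamma\in\Gamma$ shifts it. If $C$ were bounded, $\gamma$ would fix the barycenter of its convex hull, contrary to properness. Thus every chain contains one of the two ends of the boundary curve of $\overline P$. There are then at most two chains, and $\langle\gamma\rangle$ has finite index in $\Gamma$.

The compact oriented surface $P/\langle\gamma\rangle$ is an annulus, so $\partial P$ has exactly one other component $C'$. If $C'$ were a single edge, $\ell_{C'}$ would be $\gamma$-invariant and hence periodic along $C$. An affine function on a convex arc is monotone on at most three pieces, so $\ell_{C'}$ would be constant on $C$, which is absurd. So $C'$ is an unbounded chain, and $C$ has one end at a finite point. That point is fixed by $\gamma$, and we take it as origin. After replacing $\gamma$ by its inverse if necessary, $\gamma^{-k}\xi\to0$ for all $\xi\in C$. Since $C$ spans the plane, $\gamma$ is expanding.

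\emph{Step 2: $P$ has an edge but no vertex.} The affine group of a bounded open interval is finite, so every edge is unbounded, and there are at most two. A subgroup of finite index therefore fixes the equation $\ell$ of an edge, and $\ell$ attains a maximum $c$ on $P$. Some $\gamma$ in this subgroup has eigenvalues $1$ and $\nu$, with $|\nu|\ne1$. It fixes pointwise a line $\xi_1=0$, which $P$ must avoid. Hence $P=\{\xi_1>0,\ 0\le\ell\le c\}$. The function $\xi_1$ is a positive Hamiltonian, and by Remark \ref{eigen} $\Delta$ is a power of its weight. So Theorem \ref{cone} applies.

\emph{Step 3: $P$ is open and contains a line.} Then $P=I\times\R$, and by cocompactness $I=\R$ or $I=(0,\infty)$. We claim that $\Gamma$ has no element of the form
\begin{equation}\label{bad}
(\xi_1+1,\ \nu\xi_2)\ \text{ if }I=\R,\qquad(\lambda\xi_1,\ \nu\xi_2)\ \text{ if }I=(0,\infty),
\end{equation}
with $0<\lambda<1<\nu$. Given such a $\gamma$, add a multiple of $\xi_2$ to $\phi$ so that $\phi\circ\gamma-\phi$ depends on $\xi_1$ alone. Then $\phi(\gamma^k\xi)=O(k^2)$ as $k\to\infty$, and also as $k\to-\infty$ when $I=\R$. The point $(1,\pm\nu^k/2)$ is the midpoint of $\gamma^k(1,\pm1)$ and of a second point. This second point is $\gamma^{-k}(1,0)$ when $I=\R$, and it stays in a compact subset of $P$ when $I=(0,\infty)$. So $\phi(1,\pm\nu^k/2)\le O(k^2)$, and the convex function $\phi(1,\cdot)$ is constant. This contradiction proves the claim.

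If $I=\R$, an element with an eigenvalue of modulus different from one has no fixed point, by properness. So its other eigenvalue is $1$, and one of its powers has the form \eqref{bad} in suitable coordinates. This case cannot occur.

If $I=(0,\infty)$, then $\xi_1$ is a positive Hamiltonian, and $\Gamma$ is triangular with diagonal characters $\lambda\neq1$ and $\nu$. If the pairs $(\log\lambda,\log|\nu|)$ spanned $\R^2$, some element would have $\lambda<1<\nu$, and would have the form \eqref{bad} in suitable coordinates. So $|\nu|$ is a power of $\lambda$, and Theorem \ref{cone} applies.

\emph{Step 4: $P$ is open and contains no line.} It is unbounded, since otherwise $\Gamma$ would be compact. A subgroup $\Gamma'$ of finite index preserves an extreme ray of its recession cone. We may thus write $P=\{\xi_1>f(\xi_2),\ \xi_2\in I\}$, where $f$ is convex and $\Gamma'$ acts on $I$ by increasing affine maps. By cocompactness, $I$ is a half-line or a line. If $f$ is affine, $P$ is a quadrant.

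Otherwise, an element $(\lambda\xi_1+s\xi_2+t,\ \nu\xi_2+b)$ of $\Gamma'$ satisfies
\[
f(\nu\xi_2+b)=\lambda f(\xi_2)+s\xi_2+t,
\]
which determines $(\lambda,s,t)$ continuously from $(\nu,b)$. So $\Gamma'$ is a closed subgroup of the affine group of $I$. It acts properly and cocompactly on a plane, so it has one end and does not lie in a one-parameter group. Hence it is nonabelian and contains all translations. These are commutators, so $\lambda=1$ for them. Thus $f(\cdot+b)-f$ is affine for all $b$, and $f$ is quadratic.
\end{proof}

\begin{proposition}\label{numbers}
For the quadrant, $h(x,y)=1+y$ if $\Gamma$ exchanges the axes, and $h(x,y)=(1+y)^2$ if it does not. For the parabolic region, $h(x,y)=(1+y)(1+xy)$. For an infinite polygon, $h(x,y)=1+y+e\,xy$, where $e$ is the number of $\Gamma$-orbits of edges.
\end{proposition}

\begin{proof}
Put $V^p=\Lambda^p\ab^*\otimes\C$, and identify $\ab^*$ with the span of the constant vector fields $\partial_1,\partial_2$ on $P$. If $P$ is open, the proof of Theorem \ref{phi} identifies the Dolbeault complex $\Omega_B^{p,\bullet}$ with the complex of $\Gamma$-invariant $V^p$-valued forms on $P$.

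In the first two cases, let $G$ be the identity component of the affine automorphism group of $P$. It acts simply transitively. The subgroup $\Gamma'=\Gamma\cap G$ contains $[G,G]$, and $G/\Gamma'$ is a compact torus. This torus acts on the finite-dimensional cohomology of the $\Gamma'$-invariant forms. By averaging, the part with character $\psi$ is the Lie algebra cohomology $H^*(\operatorname{Lie}G;V^p\otimes\psi)$. All weights of $G/[G,G]$ on $H^*(\operatorname{Lie}[G,G];V^p)$ are real. So by the Hochschild--Serre spectral sequence, only the trivial character and the weight zero contribute.

For the quadrant, this leaves $p=0$ and the exterior algebra on $d\log\xi_1$ and $d\log\xi_2$. Taking $\Gamma/\Gamma'$-invariants gives the result. For the parabolic region, $[G,G]=U$, and the dilations are $(r^2\xi_1,r\xi_2)$. The groups $H^*(\operatorname{Lie}U;V^p)$ have the following bases, with the exponent of $r$ in brackets:
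\[
\begin{array}{lll}
p=0:&1\ [0],&d\xi_2\ [1],\\
p=1:&\partial_1\ [-2],&\partial_2\otimes d\xi_2\ [0],\\
p=2:&\partial_1\wedge\partial_2\ [-3],&\partial_1\wedge\partial_2\otimes d\xi_2\ [-2].
\end{array}
\]
The cohomology is spanned by $1$, $\partial_2\otimes d\xi_2$, and their products with $d\log(\xi_1-\xi_2^2)$. These classes are also invariant under $\xi_2\mapsto-\xi_2$, so $h=(1+y)(1+xy)$.

For an infinite polygon, the $\ab$-invariant basic $(p,q)$-forms give fine sheaves on $P$. They resolve the sheaf $\cO^p$ of invariant holomorphic $p$-forms. To see this, make the local model periodic in the variables $\operatorname{Re}w_j$, apply Dolbeault's theorem on products of discs and annuli, and average over the torus. Since $\Gamma$ is discrete and acts properly, $H^{p,q}_B$ is the equivariant cohomology $H^q_\Gamma(P;\cO^p)$.

An invariant holomorphic form has constant coefficients in the $\zeta^j$. It is regular along an edge exactly when it is annihilated by the rotation field of that edge. Thus $\cO^0=\C$, and we have exact sequences
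\[
0\to\cO^1\to V^1\to\bigoplus_F\C_F\to0,\qquad0\to\cO^2\to V^2\to V^2|_{\partial P}\to0 ,
\]
where $F$ runs over the closed edges. The expanding element has no eigenvalue $1$ on $V^1$ or $V^2$. So $H^*_\Gamma(P;V^1)$, $H^*_\Gamma(P;V^2)$ and $H^*_\Gamma(\partial P;V^2)$ vanish. Hence $h^{1,1}=e$, and all other $h^{p,q}$ with $p>0$ vanish. Finally, $H^*(\Gamma;\C)$ is spanned by $1$ and $\log|\det|$.
\end{proof}

\section{The Hodge diamond}\label{diamond}

\begin{theorem}\label{main}
Let $\F$ be a transverse K\"ahler foliation of complex codimension two on a closed connected manifold. Then its basic Fr\"olicher spectral sequence degenerates at $E_1$. If $\F$ is not taut, it has one of the following types.
\begin{enumerate}
\item[I.] There is a positive Hamiltonian of weight $\Delta$, and $h=(1+y)(1+gx+gy+xy)$ for some $g\geq0$.
\item[II.] There is a positive Hamiltonian of weight $\Delta^{1/2}$, and $h=1+y$.
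\item[III.] $\F$ is toric over a quadrant, and $h=(1+y)^2$ or $h=1+y$.
\item[IV.] $\F$ is toric over a parabolic region, and $h=(1+y)(1+xy)$.
\item[V.] $\F$ is toric over an infinite polygon, and $h=1+y+e\,xy$ with $e\ge1$.
\end{enumerate}
Each type and each of these polynomials occurs.
\end{theorem}

\begin{proof}
The taut case is in \cite{EK}. If $\F$ is neither taut nor toric, apply Proposition \ref{cases}, Theorem \ref{exist} and Theorem \ref{cone}. If it is nontaut and toric, apply Theorem \ref{phi} and Propositions \ref{list} and \ref{numbers}. The examples are given in Section \ref{examples}.
\end{proof}

In particular, in complex codimension two every basic holomorphic form is closed. A nontaut foliation has no nonzero basic holomorphic $2$-form, and it satisfies $h^{0,1}>h^{1,0}$.

\begin{corollary}\label{euler}
Let $\F$ be a nontaut transverse K\"ahler foliation of complex codimension two on a closed connected manifold $M$. Its basic Euler characteristic is nonnegative, and the following are equivalent.
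\begin{enumerate}
\item The basic Euler characteristic is nonzero.
\item $\F$ has a compact leaf.
\item For every bundle-like metric, $\kappa_B$ has a zero.
\item $\F$ is of type \textup{V}.
\end{enumerate}
If these conditions fail, then $M$ fibers over the circle.
\end{corollary}

\begin{proof}
The basic Euler characteristic is $h(-1,-1)$, which equals $e$ in type V and $0$ otherwise. In type V, the zeros of the ideal $\ab$ lie over the vertices and are transversely isolated. So $\g$ vanishes there, and the corresponding leaves are compact. Every basic $1$-form vanishes on them, since it is invariant under the isotropy torus.

In the other types, some element of $\g$ has no zeros, so no leaf is compact. Moreover, there is a positive basic function of weight $\Delta$ on $\Mt$ without critical points. By Remark \ref{eigen}, we may take a power of $\mu$, a monomial in $\xi_1$ and $\xi_2$, or a power of $\xi_1-\xi_2^2$. Its logarithmic differential represents the \'Alvarez class, so it is $\kappa_B$ for some bundle-like metric \cite[Section 2]{JR}. By Tischler's theorem \cite{Ti}, $M$ fibers over the circle.
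\end{proof}

\begin{remark}
The Hodge Diamond Theorem of \cite{JR} assumes that the mean curvature is automorphic. In every codimension this assumption already implies tautness. Indeed, by \cite[Section 6]{JR} the basic Laplacian is then the sum of the two Dolbeault Laplacians. So the harmonic representative of the \'Alvarez class has a closed $(0,1)$-part, and the tautness criterion of \cite[Section 5]{JR} applies.
\end{remark}

\section{Examples}\label{examples}

\begin{example}
Let $T^3_A$ be a hyperbolic torus bundle with Carri\`ere's flow. Its product with a compact Riemann surface of genus $g$ is a flow of type I with $h=(1+y)(1+gx+gy+xy)$. The product foliation on $T^3_A\times T^3_A$ is of type III with $h=(1+y)^2$. Now multiply this foliation by a circle tangent to the leaves. Divide by the involution that exchanges the two factors $T_A^3$ and rotates the circle by half a turn. The quotient is of type III with $h=1+y$.
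\end{example}

\begin{example}
Consider the two K\"ahler surfaces
\[
\begin{array}{ll}
T=\{\operatorname{Im}w>|z|^2\},&\omega=-dd^c\log(\operatorname{Im}w-|z|^2),\\[2pt]
T=\{\operatorname{Im}w>0\}\times\C,&\omega=dd^c\left((\operatorname{Im}z)^2/\operatorname{Im}w-\log\operatorname{Im}w\right).
\end{array}
\]
A Heisenberg group $H$, defined over $\Z$, acts isometrically on each with quotient $\R_+$. On the first it acts by $(w+2i\bar bz+i|b|^2+a,\ z+b)$, with $a\in\R$ and $b\in\C$. On the second it acts by $(w+a,\ z+bw+c)$, with $a,b,c\in\R$.

The group $H(\Z[\sqrt2])$ is a cocompact lattice in $H\times H$ through its two real embeddings, and it is dense in each factor. It is normalized by the isometry $(r^2w,rz)$ for $r=3+2\sqrt2$, which acts on the second factor $H$ by the Galois conjugate automorphism. The quotient of $T\times H$ by $H(\Z[\sqrt2])\rtimes\Z$ is a closed manifold, foliated by the images of the sets $\{\mathrm{pt}\}\times H$. Here $\g=\operatorname{Lie}H$. The first foliation is of type II and the second is of type IV.
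\end{example}

\begin{example}\label{kato}
We construct flows of type V on closed $5$-manifolds for every $e\ge1$. The polynomial $t^3-t^2-2t+1$ is irreducible, with roots $\lambda_1\approx1.80$, $\lambda_2\approx-1.25$ and $\lambda_0\approx0.45$. Let $\Lambda=\Z[\lambda]$ be the corresponding cubic ring, in which $\lambda$ is a unit. Define $\sigma:\Lambda\otimes\R\to\R^2$ by $\sigma(\lambda^k)=(\lambda_1^k,\lambda_2^k)$, and put
\[
\ell_k=1+\lambda_1^k\xi_1+\lambda_2^k\xi_2,\qquad P=\{\xi_1>0,\ \ell_k\ge0\text{ for all }k\in\Z\}.
\]
The inequality $\ell_k\ge0$ reads $(-1)^{k+1}\xi_2\le|\lambda_2|^{-k}+(\lambda_1/|\lambda_2|)^k\xi_1$. On the right, the intercept is a strictly convex decreasing function of the slope. So each $\ell_k$ defines an edge, the edges $k$ and $k+2$ are adjacent, and the even and odd edges form two chains. The map $\gamma=\operatorname{diag}(\lambda_1,\lambda_2)$ satisfies $\ell_k\circ\gamma=\ell_{k+1}$. It acts freely, properly and cocompactly on $P$.

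Let $\mathbb T=(\Lambda\otimes\R)/2\pi\Lambda$. Form $\widehat M$ from $P\times\mathbb T$ by collapsing, over the edge $k$, the circle in the direction $\lambda^k$. The vectors $\lambda^k,\lambda^{k+2},\lambda^{k+1}$ are a basis of $\Lambda$. If $\theta_1,\theta_2,\theta_3$ are the corresponding angles, then
\[
\left(\sqrt{2\ell_k}\,e^{i\theta_1},\ \sqrt{2\ell_{k+2}}\,e^{i\theta_2},\ \theta_3\right)
\]
is a smooth chart near a vertex. Thus $\widehat M$ is a $5$-manifold. The line $\ker\sigma\subset\mathbb T$ generates a flow without zeros, because $\sigma(\lambda^k)$ and $\sigma(\lambda^{k+2})$ are independent.

Choose a smooth function $\varphi\ge0$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, and put
\[
\mathsf G=\sum_{k\in\Z}\frac{\varphi(\ell_k)}{2\ell_k}\,d\ell_k^2 .
\]
On a compact subset of $P$ the terms vanish for large $k$, while $\ell_k\to1$ and $d\ell_k\to0$ geometrically as $k\to-\infty$. So $\mathsf G$ is a smooth, $\gamma$-invariant Hessian metric on the interior of $P$. With $\vartheta=\sigma(\theta)$, the tensors
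\[
\omega=d\xi_1\wedge d\vartheta_1+d\xi_2\wedge d\vartheta_2,\qquad\mathsf G(d\xi,d\xi)+\mathsf G^{-1}(d\vartheta,d\vartheta)
\]
define a transverse K\"ahler structure there \cite{Gu}.

This structure extends over the faces. Near a vertex, use the two edge equations $m_1,m_2$ as affine coordinates, with dual angles $\vartheta'_1,\vartheta'_2$. Then $z_j=\sqrt{2m_j}\,e^{i\vartheta'_j}$ are smooth transverse coordinates in which $\omega$ is standard. We have $\mathsf G=D+B$, where $D=\operatorname{diag}(1/2m_j)$ and $B$ is smooth and positive. Hence $\mathsf G^{-1}=D^{-1}-D^{-1}B'D^{-1}$, where $B'=B(1+D^{-1}B)^{-1}$ is smooth. So the metric is $\sum|dz_j|^2$ plus a smooth quadratic expression in the smooth forms $dm_j$ and $m_j\,d\vartheta'_j$. It is nondegenerate because it is compatible with $\omega$. The same computation applies along an edge.

The map $(\xi,\theta)\mapsto(\gamma\xi,\lambda^{-1}\theta)$ preserves the foliation and its transverse structure, and the quotient $M$ of $\widehat M$ is a closed $5$-manifold. The line $\ker\sigma$ is dense in $\mathbb T$, so $\g=\R^2$ is generated by the torus action. Since $|\lambda_1\lambda_2|\ne1$, the flow is nontaut. It is of type V with $e=1$, and its basic Betti numbers are $1,1,1,0,0$.

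To increase $e$ by one, cut off a vertex $\ell=\ell'=0$ by the inequality $\ell+\ell'\ge\epsilon$, with $\epsilon$ small, and do the same at all its translates under $\gamma$. Over each new edge, collapse the circle given by the sum of the two adjacent vectors, and add the corresponding term to $\mathsf G$. Adjacent vectors still extend to a basis of $\Lambda$, and the series converges for the same reasons. Repeating this step gives every $e\geq1$.
\end{example}

\begin{example}
Finally, we give a transverse K\"ahler foliation of complex codimension four whose basic de Rham algebra is not formal. Let $C\subset\R^4$ be the forward cone of the form $\sqrt2\,x_0^2-x_1^2-x_2^2-x_3^2$. The Galois conjugate form is definite. So the group of automorphisms of this form over $\Z[\sqrt2]$ has a torsion-free subgroup $\Gamma_0$ of finite index that preserves $C$ and defines a closed oriented hyperbolic $3$-manifold $Y$.

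By Sun's theorem \cite{Su}, a closed oriented hyperbolic $3$-manifold has a finite cover that admits a map of nonzero degree to any given closed oriented $3$-manifold. We may thus choose $\Gamma_0$ so that $Y$ maps with nonzero degree to the Heisenberg nilmanifold. The product of that nilmanifold with $S^1$ is not formal, and formality descends along maps of nonzero degree \cite{MSZ}. So $Y\times S^1$ is not formal.

Let $\Gamma=\Gamma_0\times\langle3+2\sqrt2\rangle$, where the second factor acts by scalars, so that $C/\Gamma\cong Y\times S^1$. Put
\[
M=\left((\R^4+iC)\times\R^4\right)\big/\left(\Z[\sqrt2]^4\rtimes\Gamma\right),
\]
where the action on the last factor is by Galois conjugates. This is a torus bundle over $C/\Gamma$. The last factor defines a foliation, which is transversely K\"ahler for the Bergman metric of the tube $\R^4+iC$.

The basic forms are the forms on the tube that are invariant under $\Gamma$ and under all real translations. They are thus the forms on $C/\Gamma$ with values in the flat bundles $\Lambda^j(\R^4)^*$. For $j>0$ these bundles have no cohomology, because the central element $3+2\sqrt2$ acts on them by a scalar different from one. Hence the de Rham algebra of $Y\times S^1$ is a quasi-isomorphic subalgebra of the basic de Rham algebra, and the latter is not formal.
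\end{example}

\end{document}
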